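\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Nm}{\operatorname{Nm}}
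\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The Waring--Goldbach problem over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge3$. It is shown that in any number field, every totally positive integer of large norm that satisfies the local conditions is a sum of $s$ $k$th powers of totally positive primes, when $s\ge(4k-2)\log k+0.62k+2$. An asymptotic formula is obtained when $s\ge k^2+2$. Neither bound depends on the field.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\cO$ be the ring of integers in a number field $K$, and put $d=[K:\QQ]$. By a \emph{prime} we mean a generator of a non-zero principal prime ideal of $\cO$. The Waring--Goldbach problem for $K$ asks how large $s$ must be for the equation
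\begin{equation}\label{eq:WG}
\nu=\pi_1^k+\dots+\pi_s^k
\end{equation}
to be soluble in totally positive primes, whenever $\nu\in\cO$ is totally positive, has large norm and meets the local conditions.

Over $\QQ$ the problem goes back to Vinogradov and Hua, and $(4+o(1))k\log k$ summands suffice by Hua's work~\cite{Hua65}. Kumchev and Wooley~\cite{KW17} have sharpened this to
\begin{equation}\label{eq:KW}
(4k-2)\log k-(2\log2-1)k-3
\end{equation}
for large $k$.

The circle method over $K$ is due to Siegel~\cite{Sie44,Sie45}. His treatment of Waring's problem needs $dk(2^{k-1}+d)+1$ summands, and he raised the question of removing the dependence on the field. When the variables are not required to be prime, Birch~\cite{Bir61} and Ramanujam~\cite{Ram63} answered it with the bound $\max(2^k+1,8k^5)$. Davidson~\cite{Dav98} obtained $(3+o(1))k\log k+O_d(k)$. Very recently he has shown~\cite{Dav26} that $O(k)$ summands suffice, uniformly in $K$, subject to primitive local solubility. This last work builds on that of Chow and Dietmann~\cite{CD26}. Both rely on variables with many small prime factors, so they do not apply to~\eqref{eq:WG}.

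Less is known for prime variables. The three primes theorem was extended to $K$ by Mitsui~\cite{Mit60} and K\"orner~\cite{Kor61}. For general $k$, Rieger~\cite{Rie62} gave a qualitative solution, with a number of summands bounded in terms of $K$ and $k$. We know of no earlier bound for~\eqref{eq:WG} that is independent of $K$ and polynomial in $k$. We prove such a bound here, and it exceeds~\eqref{eq:KW} by less than $k+5$.

\subsection{The result}
Call $\nu\in\cO$ \emph{$s$-admissible} if, for every prime ideal $\fp$, it is a sum of $s$ $k$th powers of units of the completion $\cO_\fp$. This is a congruence condition, which involves only those $\fp$ that divide $k$ or have norm less than $k^4$. It is necessary for~\eqref{eq:WG} to have a solution in primes of large norm. Section~\ref{sec:local} proves these assertions and relates the condition to Hua's congruence over $\QQ$. Put
\begin{equation}\label{eq:s0}
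u=\Bigl\lceil\bigl(k-\tfrac12\bigr)\log\frac{k(k-1)}2\Bigr\rceil,\qquad s_0(k)=2u+2k+1.
\end{equation}
Since $(k-\frac12)\log(1-\frac1k)<-1$, we have
\[
s_0(k)<(4k-2)\log k+(2-2\log2)k+1+\log2.
\]

\begin{theorem}\label{thm:main}
Let $K$ be any number field, let $k\ge3$ and let $s\ge s_0(k)$. Then~\eqref{eq:WG} has a solution in totally positive primes for every totally positive $s$-admissible $\nu\in\cO$ of sufficiently large norm. The primes can be chosen to have norm at least $(\Nm\nu)^{c}$, with $c=c(k)>0$, and to satisfy $|\pi_i|_v^k\ll|\nu|_v$ at every archimedean place $v$.
\end{theorem}

The threshold for the norm and the implied constant depend on $K$, $k$ and $s$. With more variables we can count the solutions. Let $V=K\otimes_\QQ\RR$, and let $V^+$ consist of the invertible elements of $V$ that are positive at all real places. Let $\rho$ be the residue of $\zeta_K$ at $1$.

\begin{theorem}\label{thm:asymp}
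Let $K$ be any number field, let $k\ge3$ and let $s\ge k^2+2$. Let $w\in C_c^\infty(V^+)$ be non-negative. Then, for every $A>0$ and uniformly in $\nu\in\cO$,
\[
\sum_{\pi_1^k+\dots+\pi_s^k=\nu}\ \prod_{i=1}^sw\Bigl(\frac{\pi_i}P\Bigr)\log\Nm\pi_i
=\rho^{-s}\,\fS_s(\nu)\,\fJ_s\Bigl(\frac\nu{P^k}\Bigr)P^{d(s-k)}+O\Bigl(\frac{P^{d(s-k)}}{(\log P)^{A}}\Bigr).
\]
Here $\fS_s$ is the singular series~\eqref{eq:series} and $\fJ_s$ is the singular integral~\eqref{eq:integral}. We have $\fS_s(\nu)\asymp1$ for $s$-admissible $\nu$. The function $\fJ_s$ is continuous, and it is positive at $\xi_1^k+\dots+\xi_s^k$ whenever all the $w(\xi_i)$ are positive.
\end{theorem}

If a sparse set of exceptions is allowed, then the number of variables in Theorem~\ref{thm:main} can be halved.

\begin{theorem}\label{thm:almostall}
Let $k\ge3$, $s\ge\frac12(s_0(k)+1)$ and $A>0$. Up to multiplication by $k$th powers of totally positive units, there are $O(T(\log T)^{-A})$ totally positive $s$-admissible $\nu\in\cO$ of norm at most $T$ for which~\eqref{eq:WG} has no solution in totally positive primes.
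\end{theorem}

\subsection{The circle method for primes over $K$}
The plan is that of Hua~\cite{Hua65}. An even moment of sums over primes counts solutions of an equation, so it is bounded by the same moment over all integers, at the price of a power of $\log P$. If the latter moment has the expected order of magnitude, one further prime variable recovers the logarithms. For that variable we only need to save an arbitrary power of $\log P$, and the exponents in its treatment may depend on $d$.

The number of summands is therefore decided by Weyl sums over $\cO$. For these we need savings that are fixed powers of the number of terms, and we need them at every point of the torus (Theorem~\ref{thm:weyl}). The deep input is Wooley's form of Vinogradov's mean value theorem for number fields~\cite{Woo19}, which is also applied to exponential sums in~\cite{Dav26}.

\subsection{Archimedean sizes}
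Suppose that $q\alpha-a$ is at most $RP^{-k}$ and $q$ is at most $R$ at every place. The denominator $q$ may be very small at one place, and then $P^k(\alpha-a/q)$ can be as large as $R^d$ there. An analysis that uses only the largest component of $\alpha-a/q$ stops near $R=P^{1/d}$. The saving on the remaining arcs then has its exponent divided by $d$.

We instead keep all the components of $\alpha-a/q$. After Poisson summation, the dual variable is confined to a box with a different side at each place, as in the truncation argument of Molla~\cite[\S6]{Mol26}. Although this box may be very long, its volume is too small for it to contain a non-zero lattice point, for all $R\le P^{1-\eta}$. The mean value theorem takes over at that point with no loss.

\subsection{Organisation and conventions}
Notation and quoted results are set out in Section~\ref{sec:prelim}. Sections~\ref{sec:sums} and~\ref{sec:mean} deal with Weyl sums and their moments, and Section~\ref{sec:primes} with sums over primes. The major arcs are evaluated in Section~\ref{sec:mainterm}, and the three theorems are deduced in Section~\ref{sec:proofs}. Section~\ref{sec:local} describes the admissible integers.

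Apart from textbook material, we assume only the three theorems stated in \S\ref{sec:quoted}. Throughout, $k\ge3$. Implied constants may depend on $K$, $k$, $s$, the weights, and the parameters $\varepsilon$, $\eta$, $A$ and $B$. Some of them are ineffective, because Theorem~\ref{thm:mitsui} rests on Siegel's theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We have $V=\bigoplus_vK_v$, where $v$ runs over the archimedean places. Put $d_v=[K_v:\RR]$, and let $|x|_v$ be the ordinary absolute value of the component of $x\in V$ at $v$. Write
\[
|x|=\max_v|x|_v,\qquad\Nm x=\prod_v|x|_v^{d_v},\qquad\cH(x)=\prod_v(1+|x|_v)^{d_v},\qquad\ee(x)=e^{2\pi i\Tr_{V/\RR}x}.
\]
Let $\fd$ be the different and let $\TT=V/\fd^{-1}$. The characters of $\TT$ are the maps $\alpha\mapsto\ee(\alpha n)$ with $n\in\cO$. Put $\|\alpha\|=\min_{a\in\fd^{-1}}|\alpha-a|$. We normalise $dx$ so that $\cO$ has covolume $1$. In the frequency variables $\alpha$, $\beta$ and $\xi$ we use the dual measure, for which $\TT$ has measure $1$.

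The norm of an ideal $\fq$ is $\N\fq$, and $\varphi(\fq)=\#(\cO/\fq)^\times$. The \emph{denominator} of $\gamma\in K$ is the ideal
\[
\fq_\gamma=\{x\in\cO:x\gamma\in\fd^{-1}\}.
\]
Exactly $\N\fq$ classes of $K/\fd^{-1}$ have denominator dividing $\fq$.

A \emph{bounded family of weights} is a set of smooth functions supported in one compact subset of $V^\times$, whose derivatives of each order are uniformly bounded. For a weight $w$, a fixed non-zero integral ideal $\fa$ and $P\ge1$, put
\begin{equation}\label{eq:f}
f(\alpha;P)=\sum_{x\in\fa}w(x/P)\,\ee(\alpha x^k).
\end{equation}
Our estimates for $f$ may depend on $\fa$, but they are uniform for $w$ in a bounded family. We write $L=\log P$ when $P$ is large.

\subsection{Units and lattices}
\begin{lemma}\label{lem:lattice}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $E\subseteq\cO^\times$ be a fixed subgroup of finite index. For each $x\in V^\times$ there is $\epsilon\in E$ with $|\epsilon x|_v\asymp(\Nm x)^{1/d}$ for all $v$.
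\item A given ideal has $O(1)$ generators $x$ with $x/P$ in a fixed compact subset of $V^\times$.
\item There is a constant $C_K$ such that the box $\{|x|_v\le B_v\ \forall v\}$ contains a non-zero element of the non-zero ideal $\fq$ whenever $\prod_vB_v^{d_v}\ge C_K\N\fq$. If every $B_v\ge1$, then the box contains $O(\prod_vB_v^{d_v})$ elements of $\cO$.
\end{enumerate}
\end{lemma}

\begin{proof}
The logarithmic embedding has finite kernel on $E$, and it maps $E$ onto a full lattice in the trace zero hyperplane. This gives (i) and (ii). The first part of (iii) is Minkowski's theorem. For the second, attach a bounded fundamental domain of $\cO$ to each point and compare volumes.
\end{proof}

\subsection{The height of a point on the torus}
For $\alpha\in V$ define
\[
R_P(\alpha)=\min_{q\in\cO\setminus\{0\}}\max\bigl(|q|,\,P^k\|q\alpha\|\bigr)\ge1,\qquad\fM(R)=\{\alpha\in\TT:R_P(\alpha)\le R\}.
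\]
Multiplication by $q\ne0$ preserves the measure on $\TT$, and there are $O(R^d)$ choices of $q$. Hence
\begin{equation}\label{eq:meas}
\operatorname{meas}\fM(R)\ll R^{2d}P^{-dk}.
\end{equation}
It is immediate from the definition that, for $a\in\cO\setminus\{0\}$ and $1\le N\le P$,
\begin{equation}\label{eq:scale}
|a|^{-1}R_P(\alpha)\le R_P(a\alpha)\le|a|R_P(\alpha),\qquad R_P(\alpha)\le(P/N)^kR_N(\alpha).
\end{equation}

\begin{lemma}\label{lem:height}
Let $R=R_P(\alpha)$. Then $\alpha=\gamma+\beta$ for some $\gamma\in K$ and $\beta\in V$ with
\[
R^d\ll\N\fq_\gamma\,\cH(P^k\beta)\le(2R)^d.
\]
\end{lemma}

\begin{proof}
Choose $q\in\cO\setminus\{0\}$ and $a\in\fd^{-1}$ with $|q|\le R$ and $P^k|q\alpha-a|\le R$. Put $\gamma=a/q$ and $\beta=\alpha-\gamma$. Then $q\in\fq_\gamma$, so that
\[
\N\fq_\gamma\,\cH(P^k\beta)\le\prod_v\bigl(|q|_v+P^k|q\alpha-a|_v\bigr)^{d_v}\le(2R)^d.
\]
Now define $R'$ by $R'^{\,d}=C_K\N\fq_\gamma\cH(P^k\beta)$. Lemma~\ref{lem:lattice}(iii) provides a non-zero $q'\in\fq_\gamma$ with $|q'|_v\le R'/(1+P^k|\beta|_v)$ for all $v$. Then $|q'|\le R'$ and $P^k\|q'\alpha\|\le P^k|q'\beta|\le R'$, whence $R\le R'$.
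\end{proof}

\subsection{Three quoted theorems}\label{sec:quoted}
\begin{theorem}[{Wooley~\cite[\S15]{Woo19}}]\label{thm:VMV}
Let $r\ge1$ and $h=r(r+1)/2$. The system
\[
x_1^j+\dots+x_h^j=y_1^j+\dots+y_h^j\qquad(1\le j\le r)
\]
has $O(P^{dh+\varepsilon})$ solutions with $x_i,y_i\in\cO$ and $|x_i|,|y_i|\le P$.
\end{theorem}

\begin{theorem}[{Hua~\cite{Hua51}}]\label{thm:hua}
If $\gamma\in K$ has denominator $\fq$, then
\[
\sum_{z\bmod\fq}\ee(\gamma z^k)\ll(\N\fq)^{1-1/k+\varepsilon}.
\]
\end{theorem}

The third is Mitsui's prime number theorem~\cite{Mit56}, in the form for convex sets given by Kai~\cite[\S1.2]{Kai22}.

\begin{theorem}\label{thm:mitsui}
Let $A,B>0$, let $\N\fq\le L^B$ and let $b\in(\cO/\fq)^\times$. For every convex open set $\mathcal C\subseteq\{|x|<P\}$,
\[
\sum_{\substack{\pi\in\mathcal C\\ \pi\equiv b\bmod\fq}}\log\Nm\pi=\frac1{\rho\,\varphi(\fq)}\int_{\mathcal C}dx+O(P^dL^{-A}).
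\]
\end{theorem}

Theorem~\ref{thm:VMV} will enter through the following large sieve inequality.

\begin{lemma}\label{lem:sieve}
Let $C\ge1$ be fixed, let $|c_x|\le1$, and put
\[
g(\bb)=\sum_{x\in\cO,\ |x|\le CP}c_x\,\ee(\beta_1x+\dots+\beta_rx^r)\qquad(\bb\in\TT^r).
\]
Let $(\bb^{(i)})_i$ be a finite family in $\TT^r$. Suppose that every box $\{\bb:\|\beta_j-\beta_j^*\|\le P^{-j}\ \forall j\}$ contains at most $Z$ of its members. Then
\[
\sum_i|g(\bb^{(i)})|^{r(r+1)}\ll ZP^{dr(r+1)+\varepsilon}.
\]
\end{lemma}

\begin{proof}
Put $h=r(r+1)/2$ and $G=g^h$. The frequencies $(n_1,\dots,n_r)$ of $G$ satisfy $|n_j|\ll P^j$. Hence $G=G*\Phi$, where
\[
\Phi(\bb)=\prod_{j=1}^r\sum_{n\in\cO}\chi(n/P^j)\ee(n\beta_j)
\]
and $\chi\in C_c^\infty(V)$ equals $1$ on a large fixed ball. By Poisson summation,
\[
\Phi(\bb)\ll P^{dh}\prod_j(1+P^j\|\beta_j\|)^{-d-1}.
\]
Thus $\int|\Phi|\ll1$, and $\sum_i|\Phi(\bb^{(i)}-\bb)|\ll ZP^{dh}$ for every $\bb$. Cauchy's inequality now gives $\sum_i|G(\bb^{(i)})|^2\ll ZP^{dh}\int|G|^2$. The integral is $O(P^{dh+\varepsilon})$ by orthogonality and Theorem~\ref{thm:VMV}.
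\end{proof}

\section{The exponential sums}\label{sec:sums}

Fix a small $\eta>0$, and put
\[
\fM=\fM(P^{1-\eta}),\qquad\fm=\TT\setminus\fM.
\]
In this section $f(\alpha)=f(\alpha;P)$ is the sum~\eqref{eq:f}.

\subsection{Points of small height}
\begin{proposition}\label{prop:small}
If $\alpha\in\fM$, then $f(\alpha)\ll P^dR_P(\alpha)^{-d/k+\varepsilon}$.
\end{proposition}

\begin{proof}
Put $R=R_P(\alpha)$, take $\gamma$ and $\beta$ from Lemma~\ref{lem:height}, and put $\fq=\fq_\gamma$. The function $x\mapsto\ee(\gamma x^k)$ on $\fa$ is periodic modulo $\fa\fq$. By Poisson summation,
\begin{equation}\label{eq:poisson}
f(\alpha)=\frac{P^d}{\N\fa}\sum_{m\in(\fa\fq\fd)^{-1}}G(m)\,I(P^k\beta,Pm),
\end{equation}
where
\[
G(m)=\frac1{\N\fq}\sum_{b\in\fa/\fa\fq}\ee(\gamma b^k+mb),\qquad I(y,z)=\int_Vw(x)\ee(yx^k-zx)\,dx.
\]
Note that $|G(m)|\le1$.

\emph{The terms $m\ne0$.} Consider the norm on $V$ given by
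\[
T(m)=\max_v\frac{P|m|_v}{1+P^k|\beta|_v}.
\]
If $|z|_v$ exceeds a large constant times $|y|_v$, then the gradient of the phase of $I(y,z)$ in the variable at $v$ has size $\asymp|z|_v$ on the support of $w$. Its higher derivatives in that variable are $O(|z|_v)$. Integrating by parts at a place where the maximum is attained, we obtain
\[
I(P^k\beta,Pm)\ll_A(1+T(m))^{-A}.
\]
Every non-zero $m\in(\fa\fq\fd)^{-1}$ has $\Nm m\ge\N(\fa\fq\fd)^{-1}$. Therefore
\[
T(m)^d\ge\frac{P^d\Nm m}{\cH(P^k\beta)}\gg\frac{P^d}{\N\fq\,\cH(P^k\beta)}\gg\Bigl(\frac PR\Bigr)^d\ge P^{d\eta}.
\]
In particular the lattice points are separated by $\gg1$ in the norm $T$, and so $O(T_0^d)$ of them have $T(m)\le T_0$, for any $T_0\ge1$. On taking $A$ large, the terms $m\neq0$ contribute $O(1)$ to~\eqref{eq:poisson}.

\emph{The term $m=0$.} The support of $w$ lies in a compact subset of $V^\times$, so the phase of $I(y,0)$ has gradient $\asymp|y|_v$ in the variable at $v$. It follows that
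\begin{equation}\label{eq:Idecay}
I(y,0)\ll_A(1+|y|)^{-A},
\end{equation}
and in particular $I(y,0)\ll\cH(y)^{-1}$. Choose $a\in\fa$ with $a\fa^{-1}$ coprime to $\fq$. Then $az$ runs over $\fa/\fa\fq$ as $z$ runs over $\cO/\fq$. The denominator of $\gamma a^k$ is $\fq(\fq+\fa^k)^{-1}$, which has norm $\gg\N\fq$. Theorem~\ref{thm:hua} therefore gives $G(0)\ll(\N\fq)^{-1/k+\varepsilon}$. The term $m=0$ is thus
\[
\ll P^d\bigl(\N\fq\,\cH(P^k\beta)\bigr)^{-1/k+\varepsilon},
\]
and the lower bound in Lemma~\ref{lem:height} completes the proof.
\end{proof}

\subsection{Points of large height}
Put $\sigma=1/(k(k-1))$. The first estimate below uses Vinogradov's shifting argument. The second adapts a minor arc estimate of Wooley~\cite{Woo12}.

\begin{proposition}\label{prop:large}
We have
\[
\sup_{\alpha\in\fm}|f(\alpha)|\ll P^{d-d\sigma(1-2\eta)+\varepsilon},\qquad\int_\fm|f(\alpha)|^{k(k+1)}\,d\alpha\ll P^{d(k^2-1+2\eta)+\varepsilon}.
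\]
\end{proposition}

\begin{proof}
Let $\cY=\{y\in\fa:|y|\le P^{1-\eta}/(2k)\}$, so that $\#\cY\gg P^{d(1-\eta)}$. Let $\alpha\in\fm$, and let $y,y'\in\cY$ be distinct. Then $q=k(y-y')$ satisfies $0<|q|\le P^{1-\eta}<R_P(\alpha)$, which forces $\|q\alpha\|>P^{1-k-\eta}$. By packing,
\begin{equation}\label{eq:spacing}
\#\{y\in\cY:\|k\alpha y-\beta^*\|\le P^{1-k}\}\ll P^{d\eta}\qquad(\beta^*\in\TT).
\end{equation}

For a large constant $C$ put
\[
g(\beta_1,\dots,\beta_k)=\sum_{x\in\fa,\ |x|\le CP}\ee(\beta_1x+\dots+\beta_kx^k).
\]
Replace $x$ by $x+y$ in~\eqref{eq:f}, and write $w(z)=\int_V\hat w(\xi)\ee(\xi z)\,d\xi$. This gives
\[
|f(\alpha)|\le\int_V|\hat w(\xi)|\,|g(\bb(\alpha,y,\xi))|\,d\xi\qquad(y\in\cY),
\]
where the $j$th coordinate of $\bb(\alpha,y,\xi)$ is $\binom kj\alpha y^{k-j}$, increased by $\xi/P$ when $j=1$. Since $\int|\hat w|\ll1$, H\"older's inequality shows that, for $p\ge1$,
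\begin{equation}\label{eq:shift}
P^{d(1-\eta)}|f(\alpha)|^p\ll\int_V|\hat w(\xi)|\sum_{y\in\cY}|g(\bb(\alpha,y,\xi))|^p\,d\xi.
\end{equation}
The last two coordinates of $\bb(\alpha,y,\xi)$ are $k\alpha y$ and $\alpha$.

For the first estimate, fix $\alpha$ and $\xi$, and regard $\ee(\alpha x^k)$ as part of the coefficient $c_x$. By~\eqref{eq:spacing}, Lemma~\ref{lem:sieve} applies with $r=k-1$ and $Z\ll P^{d\eta}$. For $p=k(k-1)$ the right-hand side of~\eqref{eq:shift} is therefore $O(P^{dp+d\eta+\varepsilon})$, as required.

For the second, take $p=k(k+1)$. Divide $\TT$ into $\asymp P^{dk}$ congruent parallelepipeds of diameter $O(P^{-k})$. In each one that meets $\fm$, choose $\alpha_i\in\fm$ at which $|f|$ is at least half of its supremum over that part of $\fm$. Then
\[
\int_\fm|f|^p\,d\alpha\ll P^{-dk}\sum_i|f(\alpha_i)|^p.
\]
A ball of radius $P^{-k}$ contains $O(1)$ of the $\alpha_i$. By~\eqref{eq:spacing}, for fixed $\xi$ the family $\bb(\alpha_i,y,\xi)$, indexed by the pairs $(i,y)$, satisfies the hypothesis of Lemma~\ref{lem:sieve} with $r=k$ and $Z\ll P^{d\eta}$. Summing~\eqref{eq:shift} over $i$ gives $\sum_i|f(\alpha_i)|^p\ll P^{d(p-1+2\eta)+\varepsilon}$, and $p-1-k=k^2-1$.
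\end{proof}

As $\eta$ is arbitrary, the two propositions combine to give a bound on all of $\TT$.

\begin{theorem}\label{thm:weyl}
For all $\alpha\in\TT$ and $P\ge1$,
\[
f(\alpha;P)\ll P^dR_P(\alpha)^{-d/k+\varepsilon}+P^{d(1-\sigma)+\varepsilon}.
\]
\end{theorem}

\begin{corollary}\label{cor:inverse}
There is a constant $C$ with the following property. If $0<\delta\le\frac12$, $P\ge\delta^{-C}$ and $|f(\alpha;P)|\ge\delta P^d$, then $R_P(\alpha)\le\delta^{-C}$.
\end{corollary}

\section{Mean values}\label{sec:mean}

Here $\fa=\cO$ and $w$ is fixed. Splitting $\fM$ dyadically according to $R_P(\alpha)$, and using~\eqref{eq:meas} with Proposition~\ref{prop:small}, we find that
\begin{equation}\label{eq:majormoment}
\int_\fM|f(\alpha;P)|^p\,d\alpha\ll P^{d(p-k)}\qquad(p>2k).
\end{equation}

\subsection{Variables of equal size}
\begin{proposition}\label{prop:equal}
If $p\ge k^2$, then $\displaystyle\int_\TT|f(\alpha;P)|^p\,d\alpha\ll P^{d(p-k)}$.
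\end{proposition}

\begin{proof}
By the trivial bound $f\ll P^d$ we may take $p=k^2$. As $k^2>2k$, the set $\fM$ is covered by~\eqref{eq:majormoment}. By orthogonality, $\int_\TT|f|^2\ll P^d$. Write $k^2=2\theta+k(k+1)(1-\theta)$, so that $\theta=k/(k^2+k-2)$. By H\"older's inequality and Proposition~\ref{prop:large}, we have $\int_\fm|f|^{k^2}\ll P^{d(\kappa+2\eta)+\varepsilon}$, where
\[
\kappa=\theta+(k^2-1)(1-\theta)=k^2-k-\frac{k-2}{k^2+k-2}.
\]
This is satisfactory for small $\eta$ and $\varepsilon$, because $k\ge3$.
\end{proof}

\subsection{Diminishing ranges}
We use the diminishing ranges of Hardy and Littlewood; see~\cite{Dav98} for an earlier use over $K$. With $u$ as in~\eqref{eq:s0} and $\lambda=1-1/k$, put
\[
Y_j=P^{\lambda^j},\qquad F(\alpha)=\prod_{j=0}^{u-1}f(\alpha;Y_j),\qquad Y=\prod_{j=0}^{u-1}Y_j^d=P^{dk(1-\lambda^u)}.
\]
Since $\log\lambda<-1/(k-\frac12)$, the choice of $u$ gives
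\begin{equation}\label{eq:u}
k\lambda^u<\frac2{k-1}=2k\sigma.
\end{equation}

\begin{proposition}\label{prop:dim}
We have $\displaystyle\int_\TT|f(\alpha;P)|^{2k}|F(\alpha)|^2\,d\alpha\ll P^{dk}Y^2$.
\end{proposition}

\begin{proof}
We first show that $\int_\TT|F|^2\ll Y$. The integral counts, with bounded weights, the solutions of
\[
\sum_{j<u}x_j^k=\sum_{j<u}y_j^k
\]
with $x_j/Y_j$ and $y_j/Y_j$ in the support of $w$. There are $O(Y)$ choices for the $x_j$. Suppose that these and $y_0,\dots,y_{j-1}$ are given. The equation then determines $y_j^k$ to within $O(Y_{j+1}^k)=O(Y_j^{k-1})$ at every place. The map $x\mapsto x^k$ is a local diffeomorphism of $V^\times$, so the support of $w$ is covered by finitely many sets on which it is bi-Lipschitz. Hence $y_j$ lies in $O(1)$ sets of diameter $O(1)$, and it takes $O(1)$ values. This proves the claim.

By Proposition~\ref{prop:large}, the contribution of $\fm$ is now
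\[
\ll P^{2dk-2dk\sigma(1-2\eta)+\varepsilon}\,Y=P^{dk}Y^2\cdot P^{d(k\lambda^u-2k\sigma(1-2\eta))+\varepsilon}.
\]
The last exponent is negative for small $\eta$ and $\varepsilon$, by~\eqref{eq:u}. On $\fM$ we use the bound $F(\alpha)\ll YP^{-d}|f(\alpha;P)|$, together with~\eqref{eq:majormoment} for $p=2k+2$.
\end{proof}

\section{Sums over primes}\label{sec:primes}

From now on $w\in C_c^\infty(V^+)$ is fixed and non-negative, $P$ is large, and
\[
S(\alpha;P)=\sum_\pi w(\pi/P)\,\ee(\alpha\pi^k)\log\Nm\pi.
\]

\begin{proposition}\label{prop:primes}
For every $A>0$ there is $B>0$ such that $S(\alpha;P)\ll P^dL^{-A}$ whenever $R_P(\alpha)\ge L^B$.
\end{proposition}

\subsection{A recurrence lemma}
The next lemma is modelled on a lemma for polynomials over $\ZZ$ due to Green and Tao~\cite[\S4]{GT12}.

\begin{lemma}\label{lem:recur}
Let $\cM$ be a set of $m\in\cO$ with $m/M$ in a fixed compact subset of $V^\times$. There is a constant $C$, independent of $M$ and $\cM$, with the following property. Let $0<\delta\le\frac12$, $M\ge\delta^{-C}$ and $0<\kappa\le\delta^C$. Suppose that $\#\cM\ge\delta M^d$, and that $\theta,\zeta\in V$ satisfy
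\[
\|\theta m^k-\zeta\|\le\kappa\qquad(m\in\cM).
\]
Then there is $q\in\cO$ with $0<|q|\le\delta^{-C}$ and $\|q\theta\|\le\delta^{-C}\kappa M^{-k}$.
\end{lemma}

\begin{proof}
Below, $c_1$, $c_2$ and $c_3$ are small positive constants, chosen in this order.

\emph{Step 1: a first approximation.} Put $r=c_1\delta$; we may assume that $\kappa\le r$. Let $\psi\ge0$ be a smooth bump function on $\TT$ that equals $1$ on $\|z\|\le r$ and has Fourier coefficients $\hat\psi(h)\ll r^d(1+r|h|)^{-2d}$. Fix a non-negative $w_1\in C_c^\infty(V^\times)$ that equals $1$ on the given compact set. Then
\[
\delta M^d\le\sum_{m\in\cO}w_1(m/M)\psi(\theta m^k-\zeta)\le\sum_{h\in\cO}|\hat\psi(h)|\,|f(h\theta;M)|,
\]
where $f$ is formed with $w_1$ and $\fa=\cO$. The terms with $h=0$ or $|h|>r^{-2}$ contribute $O(r^dM^d)$, which is at most $\frac12\delta M^d$. As $\sum_h|\hat\psi(h)|\ll1$, some $h$ with $0<|h|\le r^{-2}$ has $|f(h\theta;M)|\gg\delta M^d$. By Corollary~\ref{cor:inverse} there are $q\in\cO$ and $\beta\in V$ with
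\[
0<|q|\le D,\qquad q\theta\equiv\beta\bmod\fd^{-1},\qquad|\beta|\le DM^{-k}.
\]
Here $D=\delta^{-C_1}$, with $C_1$ independent of $C$.

\emph{Step 2: improving it at every place.} Put $\ell=c_2M/D$. By the pigeonhole principle, $\cM$ has a subset $\cM'$ of diameter at most $\ell$ with $\#\cM'\gg\delta\ell^d$. For $m,m'\in\cM'$ we have $|\beta(m^k-m'^k)|\ll c_2$. This is less than half the length of a shortest non-zero vector of $\fd^{-1}$, and so
\begin{equation}\label{eq:nowrap}
|\beta(m^k-m'^k)|=\|q\theta(m^k-m'^k)\|\le2D\kappa.
\end{equation}
Fix $m'\in\cM'$. If $C$ is large then $c_3\delta\ell\ge1$. Lemma~\ref{lem:lattice}(iii) then shows that only $O(c_3\delta\ell^d)$ elements $m\in\cM'$ have $|m-m'|_v\le c_3\delta\ell$ at some place. Hence there is $m\in\cM'$ with $|m-m'|_v>c_3\delta\ell$ at all places. Since $m/m'=1+O(c_2)$,
\[
|m^k-m'^k|_v\asymp M^{k-1}|m-m'|_v\gg\delta M^k/D
\]
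for all $v$. Now~\eqref{eq:nowrap} gives $|\beta|\ll D^2\delta^{-1}\kappa M^{-k}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:primes}}
Let $\alpha\in V$, and suppose that $|S(\alpha;P)|\ge P^dL^{-A}$. In this proof $X\lesssim X'$ means that $X\ll L^CX'$ for some $C$ independent of $P$ and $\alpha$. We must show that $R_P(\alpha)\lesssim1$.

\emph{Step 1: bilinear sums.} Let $\Lambda$, $\mu$ and $\tau$ be the von Mangoldt, M\"obius and divisor functions on ideals. By Lemma~\ref{lem:lattice}(ii),
\[
S(\alpha;P)=\sum_{x\in\cO\setminus\{0\}}\Lambda((x))\,w(x/P)\,\ee(\alpha x^k)+O(P^{d/2}L^2).
\]
Let the subscripts $\le$ and $>$ denote restriction to ideals of norm at most $P^{d/3}$ and greater than $P^{d/3}$ respectively. On the ideals $(x)$ that occur, Vaughan's identity reads
\[
\Lambda=\mu_\le*\log\N-(\mu_\le*\Lambda_\le)*1+\Lambda_>*(\mu_>*1).
\]
Each term has the shape $\sum_{\fr\fn=(x)}a(\fr)b(\fn)$, with $a,b\ll L\tau$. We restrict $\fr$ to one ideal class and to a range $M^d\le\N\fr<2M^d$, where $1\le M\ll P^{2/3}$. One of the resulting $O(L)$ sums, say $\Sigma$, has $|\Sigma|\gtrsim P^d$. Unless $M\gg P^{1/3}$, the function $b$ is $1$ or $\log\N$.

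Let $\fa$ be a fixed integral ideal in the chosen class, and put $c=\N\fa$. By Lemma~\ref{lem:lattice}(i), we can write each $\fr$ as $(m/c)\fa$ with $m\in\cO$ and $|m|_v\asymp M$ for all $v$. The elements of $\fr$ are then $x=mn/c$ with $n\in\fa$, and $\fn=n\fa^{-1}$. With $\alpha'=\alpha/c^k$ and $N=P/M\gg P^{1/3}$, we obtain
\[
\Sigma=\sum_m\sum_{n\in\fa}a_mb_n\,w\Bigl(\frac{mn}{cP}\Bigr)\ee(\alpha'm^kn^k).
\]
Only $n$ with $|n|_v\asymp N$ for all $v$ contribute. Over these ranges, Lemma~\ref{lem:lattice}(ii) and the mean square estimate for $\tau$ give $\sum|a_m|^2\lesssim M^d$ and $\sum|b_n|^2\lesssim N^d$. By~\eqref{eq:scale} it suffices to prove that $R_P(\alpha')\lesssim1$.

\emph{Step 2: large $M$.} Put
\[
T(m,m')=\sum_{n\in\fa}w\Bigl(\frac{mn}{cP}\Bigr)w\Bigl(\frac{m'n}{cP}\Bigr)\ee\bigl(\alpha'(m^k-m'^k)n^k\bigr).
\]
Cauchy's inequality in $n$, and then in $(m,m')$, gives $\sum_{m,m'}|T(m,m')|^2\gtrsim M^{2d}N^{2d}$. As $T(m,m')\ll N^d$, there are $\gtrsim M^{2d}$ pairs with $|T(m,m')|\gtrsim N^d$. Each $T(m,m')$ is a sum of the type~\eqref{eq:f} at scale $N$, and the weights form a bounded family. Corollary~\ref{cor:inverse} shows that $R_N(\alpha'(m^k-m'^k))\lesssim1$ for these pairs.

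By the pigeonhole principle, we can fix $m'$ and $q_0\in\cO$, with $0<|q_0|\lesssim1$, so that
\[
\|q_0\alpha'(m^k-m'^k)\|\lesssim N^{-k}
\]
for $\gtrsim M^d$ values of $m$. Hence there is a constant $C_0$ such that Lemma~\ref{lem:recur} applies to $\theta=q_0\alpha'$ whenever $M\ge L^{C_0}$. It produces $q$ with $0<|q|\lesssim1$ and $\|qq_0\alpha'\|\lesssim(MN)^{-k}=P^{-k}$. Thus $R_P(\alpha')\lesssim1$.

\emph{Step 3: small $M$.} If $M<L^{C_0}$, then $b_n$ is $1$ or $\log(\Nm n/\N\fa)$. For some $m$ the sum over $n$ in $\Sigma$ is $\gtrsim N^d$. After division by $L$, this sum has the type~\eqref{eq:f} at scale $N$, with a weight from a bounded family. Corollary~\ref{cor:inverse} gives $R_N(\alpha'm^k)\lesssim1$. Since $M\lesssim1$, it follows from~\eqref{eq:scale} that $R_P(\alpha')\lesssim1$.\qed

\section{The main term}\label{sec:mainterm}

\subsection{The singular series}
For $\gamma\in K$ with denominator $\fq$, put
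\[
C(\gamma)=\frac1{\varphi(\fq)}\sum_{b\in(\cO/\fq)^\times}\ee(\gamma b^k).
\]
Define
\begin{equation}\label{eq:series}
A_\nu(\fq)=\sum_{\substack{\gamma\in K/\fd^{-1}\\ \fq_\gamma=\fq}}C(\gamma)^s\,\ee(-\gamma\nu),\qquad\fS_s(\nu)=\sum_\fq A_\nu(\fq).
\end{equation}

\begin{lemma}\label{lem:series}
Let $s\ge5$. Then $A_\nu(\fq)\ll(\N\fq)^{-4/3}$, uniformly in $\nu$. If $\nu$ is $s$-admissible, then $\fS_s(\nu)\asymp1$.
\end{lemma}

\begin{proof}
Let $\kappa(\fq)$ be the index of the $k$th powers in $(\cO/\fq)^\times$, which is also the number of solutions of $b^k=1$. It is multiplicative. Moreover $\kappa(\fp^j)\le[\cO_\fp^\times:\cO_\fp^{\times k}]$, an index that is always finite and is at most $k$ when $\fp\nmid k$. Hence $\kappa(\fq)\ll(\N\fq)^\varepsilon$. By orthogonality,
\[
\sum_{\gamma'\in(\fq\fd)^{-1}/\fd^{-1}}|C(\gamma')|^2=\frac{\kappa(\fq)\N\fq}{\varphi(\fq)}.
\]
If $\fq_\gamma=\fq$, then the classes $\gamma b^k$ with $b\in(\cO/\fq)^\times$ take $\varphi(\fq)/\kappa(\fq)$ values, and $C$ is constant on them. Therefore
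\begin{equation}\label{eq:gauss}
|C(\gamma)|\le\frac{\kappa(\fq)(\N\fq)^{1/2}}{\varphi(\fq)}\ll(\N\fq)^{-1/2+\varepsilon}.
\end{equation}
This gives the first assertion, and with it the bound $\fS_s(\nu)\ll1$.

By the Chinese remainder theorem $A_\nu$ is multiplicative. Thus $\fS_s(\nu)=\prod_\fp\sigma_\fp$, where $\sigma_\fp=\sum_{j\ge0}A_\nu(\fp^j)=1+O((\N\fp)^{-4/3})$. Orthogonality gives
\begin{equation}\label{eq:density}
\sum_{i\le j}A_\nu(\fp^i)=\frac{(\N\fp)^j}{\varphi(\fp^j)^s}\,\#\bigl\{b_1,\dots,b_s\in(\cO/\fp^j)^\times:b_1^k+\dots+b_s^k=\nu\bigr\}.
\end{equation}
So the $\sigma_\fp$ are non-negative, and only a fixed finite set of $\fp$ remains to be considered. Put $j_0=2\operatorname{ord}_\fp k+1$, and take a representation of $\nu$ by $k$th powers of units of $\cO_\fp$. If $b_2,\dots,b_s$ agree with it modulo $\fp^{j_0}$, then Hensel's lemma supplies a unit $b_1$ that completes a solution. The count in~\eqref{eq:density} is therefore at least $(\N\fp)^{(j-j_0)(s-1)}$ for $j\ge j_0$. Hence $\sigma_\fp\ge(\N\fp)^{-j_0(s-1)}$, uniformly in $\nu$.
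\end{proof}

\subsection{The singular integral}
Put $I(\beta)=\int_Vw(x)\ee(\beta x^k)\,dx$ and, for $t\ge1$,
\begin{equation}\label{eq:integral}
\fJ_t(y)=\int_VI(\beta)^t\,\ee(-\beta y)\,d\beta.
\end{equation}
The integral converges rapidly by~\eqref{eq:Idecay}. As $x\mapsto x^k$ is a local diffeomorphism of $V^\times$, it carries $w(x)\,dx$ to a measure $\phi(y)\,dy$, where $\phi\in C_c^\infty(V)$ is non-negative and $\phi(\xi^k)>0$ whenever $w(\xi)>0$. By Fourier inversion, $\fJ_t$ is the $t$-fold convolution of $\phi$. It is therefore continuous, and
\begin{equation}\label{eq:Jpos}
\fJ_t(\xi_1^k+\dots+\xi_t^k)>0\qquad\text{if }w(\xi_1)\cdots w(\xi_t)>0.
\end{equation}

\subsection{Evaluation of the main term}
Fix $c>0$ and $1\le t\le s$, and take sizes
\begin{equation}\label{eq:sizes}
P_1=\dots=P_t=P,\qquad P^c\le P_i\le P^{1-1/k}\quad(t<i\le s).
\end{equation}
Put $\mathcal S(\alpha)=\prod_{i\le s}S(\alpha;P_i)$ and $\Pi=\prod_{i\le s}P_i^d$. Then
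\[
r(\nu)=\int_\TT\mathcal S(\alpha)\,\ee(-\alpha\nu)\,d\alpha
\]
counts the solutions of~\eqref{eq:WG} with weight $\prod_iw(\pi_i/P_i)\log\Nm\pi_i$.

Let $Q=L^B$. Let $\fN\subset\TT$ consist of the points $\gamma+\beta$ with $\gamma\in K/\fd^{-1}$, $\N\fq_\gamma\le Q$ and $|\beta|\le QP^{-k}$. Distinct centres satisfy $\|\gamma-\gamma'\|\gg Q^{-2/d}$, so these arcs are disjoint. By Lemma~\ref{lem:height}, every $\alpha\notin\fN$ has $(2R_P(\alpha))^d>Q$. Proposition~\ref{prop:primes} therefore gives
\begin{equation}\label{eq:sup}
\sup_{\alpha\notin\fN}|S(\alpha;P)|\ll P^dL^{-A}
\end{equation}
once $B$ is large enough in terms of $A$.

\begin{proposition}\label{prop:main}
Let $s\ge5$. Then, uniformly in $\nu\in\cO$,
\[
\int_\fN\mathcal S(\alpha)\ee(-\alpha\nu)\,d\alpha=\Pi P^{-dk}\Bigl(\rho^{-s}I(0)^{s-t}\,\fS_s(\nu)\,\fJ_t\Bigl(\frac\nu{P^k}\Bigr)+O(Q^{-1/3})\Bigr).
\]
\end{proposition}

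\begin{proof}
Let $\gamma+\beta\in\fN$. The primes in $S(\gamma+\beta;P_i)$ have norm greater than $Q$, so they are coprime to $\fq_\gamma$. The function $w(x/P_i)\ee(\beta x^k)$ has gradient $O(Q/P_i)$. Cover its support by a grid of cubes of side $P_iL^{-C}$, with $C$ large and with no lattice points on their boundaries. Applying Theorem~\ref{thm:mitsui} to each cube and each reduced class modulo $\fq_\gamma$, we find that for any fixed $A'$,
\[
S(\gamma+\beta;P_i)=P_i^d\bigl(\rho^{-1}C(\gamma)I(P_i^k\beta)+O(L^{-A'})\bigr).
\]
For $i>t$ we have $|P_i^k\beta|\le Q/P$, so that $I(P_i^k\beta)=I(0)+O(Q/P)$. The measure of $\fN$ is $O(Q^{d+2}P^{-dk})$. On taking $A'$ large, the integral in the proposition is therefore $\Pi P^{-dk}$ times
\[
\rho^{-s}I(0)^{s-t}\sum_{\N\fq\le Q}A_\nu(\fq)\int_{|\beta|\le Q}I(\beta)^t\,\ee(-\beta\nu/P^k)\,d\beta+O(Q^{-1}).
\]
By Lemma~\ref{lem:series} and~\eqref{eq:Idecay}, completing the sum and the integral costs $O(Q^{-1/3})$.
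\end{proof}

\section{Proof of the main results}\label{sec:proofs}

Since $w\ge0$, orthogonality gives
\begin{equation}\label{eq:majorant}
\int_\TT\prod_{i\le n}|S(\alpha;Z_i)|^2\,d\alpha\ll L^{2n}\int_\TT\prod_{i\le n}|f(\alpha;Z_i)|^2\,d\alpha\qquad(1\le Z_i\le P),
\end{equation}
where $f$ is formed with $w$ and $\fa=\cO$. We also have the trivial bound $S(\alpha;P)\ll P^dL$.

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
Take $t=s$ in~\eqref{eq:sizes}. Let $p$ be the even member of $\{k^2,k^2+1\}$, so that $p\le s-1$. By~\eqref{eq:majorant} and Proposition~\ref{prop:equal}, $\int_\TT|S(\alpha;P)|^p\,d\alpha\ll L^pP^{d(p-k)}$. Use~\eqref{eq:sup} for one more factor, and the trivial bound for the rest. This gives
\[
\int_{\TT\setminus\fN}|\mathcal S(\alpha)|\,d\alpha\ll P^{d(s-k)}L^{s-A}.
\]
As $A$ is arbitrary, the formula follows from Proposition~\ref{prop:main}. The remaining assertions are contained in Lemma~\ref{lem:series} and~\eqref{eq:Jpos}.
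\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses and the conclusion are unchanged when $\nu$ is multiplied by the $k$th power of a totally positive unit. Choose $P$ with $P^{dk}\le\Nm\nu<2P^{dk}$. By Lemma~\ref{lem:lattice}(i), we may assume that $\nu/P^k$ lies in a compact set $\Omega\subset V^+$ depending only on $K$ and $k$.

Take $t=s-2(u-1)\ge2k+3$ variables of size $P$, and two of each of the sizes $Y_1,\dots,Y_{u-1}$. Choose $w$ to be positive on the compact set $\{\xi\in V^+:t\xi^k\in\Omega\}$. Every point of $\Omega$ has the form $t\xi^k$ with $\xi\in V^+$, so~\eqref{eq:Jpos} and compactness give $\fJ_t\gg1$ on $\Omega$. By Proposition~\ref{prop:main} and Lemma~\ref{lem:series},
\begin{equation}\label{eq:lower}
\Bigl|\int_\fN\mathcal S(\alpha)\ee(-\alpha\nu)\,d\alpha\Bigr|\gg\Pi P^{-dk}.
\end{equation}
On the other hand, \eqref{eq:majorant} and Proposition~\ref{prop:dim} show that
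\begin{equation}\label{eq:primemean}
\int_\TT|S(\alpha;P)|^{2k}\prod_{j=0}^{u-1}|S(\alpha;Y_j)|^2\,d\alpha\ll L^{2k+2u}P^{dk}Y^2.
\end{equation}
This accounts for $2k+2u\le s-1$ of the factors of $\mathcal S$, and all the others have size $P$. Using~\eqref{eq:sup} for one of them and the trivial bound for the rest, we obtain
\[
\int_{\TT\setminus\fN}|\mathcal S(\alpha)|\,d\alpha\ll\Pi P^{-dk}L^{s-A}.
\]
With $A=s+1$, it follows that $r(\nu)>0$ for large $P$. The primes counted by $r(\nu)$ are totally positive and satisfy $|\pi_i|_v\asymp P_i$ for all $v$, which gives the stated bounds for their sizes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almostall}]
Now $s\ge u+k+1\ge5$. Take $t=s-(u-1)$ variables of size $P$, and one of each of the sizes $Y_1,\dots,Y_{u-1}$. Choose $\Omega$ and $w$ as in the previous proof. Then~\eqref{eq:lower} holds for all $s$-admissible $\nu\in P^k\Omega$. Suppose that $E$ of these $\nu$ have $r(\nu)=0$. By Bessel's inequality, \eqref{eq:sup} and~\eqref{eq:primemean},
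\[
E\,\Pi^2P^{-2dk}\ll\sum_{\nu\in\cO}\Bigl|\int_{\TT\setminus\fN}\mathcal S(\alpha)\ee(-\alpha\nu)\,d\alpha\Bigr|^2\le\int_{\TT\setminus\fN}|\mathcal S(\alpha)|^2\,d\alpha\ll\Pi^2P^{-dk}L^{2s-2A}.
\]
Hence $E\ll P^{dk}L^{2s-2A}$, with $A$ arbitrary. Every exceptional class with norm in $[P^{dk},2P^{dk})$ has a representative in $P^k\Omega$. Summing over dyadic ranges of the norm completes the proof.
\end{proof}

\section{The local conditions}\label{sec:local}

We finish by making admissibility more explicit. Nothing in this section is needed for the proofs above.

\subsection{Reduction to finitely many primes}
\begin{lemma}\label{lem:finite}
Let $s\ge5$. The condition at $\fp$ in the definition of $s$-admissibility depends only on $\nu$ modulo $k^2\fp$. It holds for every $\nu$ if $\fp\nmid k$ and $\N\fp\ge k^4$.
\end{lemma}

\begin{proof}
The first assertion is Hensel's lemma. For the second, put $q=\N\fp\ge81$. By~\eqref{eq:gauss}, every $\gamma$ with denominator $\fp$ has $|C(\gamma)|\le q^{3/4}/(q-1)<1$. Hence $|A_\nu(\fp)|\le q^{15/4}(q-1)^{-4}<1$. By~\eqref{eq:density} there is a solution in units modulo $\fp$, and it lifts to $\cO_\fp$.
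\end{proof}

Primes of large norm are units at the finitely many remaining $\fp$. So a solution of~\eqref{eq:WG} in such primes forces $\nu$ to be $s$-admissible.

\subsection{The analogue of Hua's congruence}
Let $M_\fp$ be the additive group generated by the elements $x^k-1$ with $x\in\cO_\fp^\times$. An $s$-admissible $\nu$ clearly satisfies
\begin{equation}\label{eq:huacong}
\nu\equiv s\pmod{M_\fp}\qquad\text{for all }\fp.
\end{equation}
For $K=\QQ$ this is the congruence imposed by Hua~\cite{Hua65}. The converse holds in the following range. For the corresponding problem in which only one variable need be a unit, see~\cite{Ram63,Dav26}.

\begin{proposition}\label{prop:local}
There is a constant $C_d$, depending only on $d$, such that~\eqref{eq:huacong} implies that $\nu$ is $s$-admissible whenever $s\ge8k+C_d$.
\end{proposition}

\begin{proof}
Let $\fp$ lie over $p$, with ramification index $e$ and norm $q$, and write $k=p^\tau m$ with $p\nmid m$. Put $U_j=1+\fp^j\cO_\fp$. The $k$th powers of units form the group $HG$, where $G=U_1^k$ and $H$ consists of the $k$th powers of the roots of unity of order dividing $q-1$. Note that $\#H\ge(q-1)/m$.

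Put $n=1$ if $\tau=0$, and $n=\lfloor e/(p-1)\rfloor+1$ otherwise. Put $\fb=p^\tau\fp^n\cO_\fp$, so that $1+\fb=U_n^k\subseteq G$. An error lying in $\fb$ can be absorbed into one summand, so it is enough to represent $\nu$ modulo $\fb$.

Let $J\supseteq\fb$ be the additive group generated by the elements $h(g-1)$ with $h\in H$ and $g\in G$. If $n=1$, then $J=\fb$. Otherwise $p,n\le d+1$. Since $U_1^{p^n}\subseteq U_n$, we then have $J\subseteq p^{\max(\tau-n,0)}\cO_\fp$. In either case $\#(J/\fb)\le C_d$ for a suitable integer $C_d$. By~\eqref{eq:huacong} we can therefore write
\[
\nu\equiv s+z+\sum_{i=1}^{C_d}h_i(g_i-1)\pmod\fb,
\]
where $z$ is an integer combination of the elements $h-1$ with $h\in H$. If $H$ is trivial, then $\nu\equiv\sum_ig_i+(s-C_d)$, which is a representation of the required kind.

Suppose that $\#H\ge2$. The ring $W=\ZZ_p[H]$ is unramified over $\ZZ_p$, and its residue field $\FF$ is generated by the image $\bar H$ of $H$. Let $X\subseteq\FF$ be the set of sums of exactly $2m$ elements of $\bar H$. Its additive stabiliser is invariant under multiplication by $\bar H$, and so is $0$ or $\FF$. In the first case Kneser's theorem gives $\#X\ge2m(\#H-1)+1\ge q$. Thus $X=\FF$ in any case. Working one $p$-adic digit at a time, every element of $W/p^jW$ is a sum of exactly $2m(1+p+\dots+p^{j-1})$ elements of $H$.

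Take $j=\tau+2$ if $p=2$, and $j=\tau+1$ otherwise. Then $p^j\in\fb$, and the number of terms is at most $8k$. Any larger number of terms also suffices, since we may first subtract copies of $1$. Hence $s+z-\sum_ih_i\in W$ is congruent modulo $\fb$ to a sum of $s-C_d$ elements of $H$. Adding the $C_d$ terms $h_ig_i$ gives the representation of $\nu$.
\end{proof}

Thus, once $k$ is large in terms of $d$, the hypothesis of admissibility in Theorem~\ref{thm:main} may be replaced by~\eqref{eq:huacong}. We have not removed the dependence on $d$ from Proposition~\ref{prop:local}. It affects only the description of the admissible integers, and not the number of summands in Theorems~\ref{thm:main}--\ref{thm:almostall}.

\end{document}
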